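\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{setup}{Setup (S)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\tr}{tr}
\newcommand\om{\omega}
\newcommand\vep{\varepsilon}
\newcommand\Dt{\Delta}
\newcommand\w{\wedge}
\newcommand\dd{\mathrm{d}}
\newcommand\dc{\mathrm{d}^{\mathrm{c}}}
\newcommand\ddc{\mathrm{dd}^{\mathrm{c}}}
\newcommand\reg{\mathrm{reg}}
\newcommand\sing{\mathrm{sing}}
\newcommand\loc{\mathrm{loc}}
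\newcommand\RG{\mathrm{G}}
\newcommand\BB{\mathbb{B}}
\newcommand\BC{\mathbb{C}}
\newcommand\BD{\mathbb{D}}
\newcommand\BR{\mathbb{R}}
\newcommand\CC{\mathcal{C}}
\newcommand\CX{\mathcal{X}}

\title{Singular Gauduchon metrics by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that Gauduchon factors stay uniformly bounded along a smoothing of
an irreducible compact hermitian variety, so that the variety carries a bounded
Gauduchon metric. We give a short proof by the maximum principle. It uses no
Sobolev or Poincar\'e inequality, no Moser iteration and no resolution of
singularities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,\om)$ be a compact connected hermitian manifold of dimension $n\geq 2$.
By Gauduchon's theorem \cite{Gau77}, the equation
\[
  \ddc(\rho\,\om^{n-1})=0
\]
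has a smooth positive solution, unique up to scale. One calls $\rho$ a
\emph{Gauduchon factor} of $\om$, and $\om_\RG=\rho^{\frac1{n-1}}\om$ a
\emph{Gauduchon metric}.

\smallskip

These metrics often replace K\"ahler metrics when none exists. They define the
slope of a bundle in the theorem of Li--Yau \cite{LY87}, and they enter the
hermitian versions of the Calabi conjecture \cite{TW10,STW17}. Non-K\"ahler
manifolds also arise by smoothing singular spaces, as in the conifold
transitions of Clemens and Friedman \cite{Cle83,Fri86}. It is therefore natural
to ask what becomes of the Gauduchon factor when a manifold degenerates. Pan
\cite{Pan22} answered this question in the following setting.

\begin{setup}
The space $\CX$ is a reduced irreducible complex space of dimension $n+1$, with
a hermitian metric $\om$. The holomorphic map $\pi:\CX\to\BD$ is proper and
surjective, has connected fibres $X_t$, and is smooth over $\BD^\ast$. The fibre
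$X_0$ is reduced and irreducible of dimension $n$. We put $\om_t=\om|_{X_t}$.
For $t\neq0$, we let $\rho_t$ be the Gauduchon factor of $\om_t$ whose minimum
is $1$.
\end{setup}

The aim of this note is to give a simpler proof of the two main results of
\cite{Pan22}.

\begin{bigthm}[Pan; cf.\ Corollary~\ref{cor:bound} and Section~\ref{ssec:central}]
\label{thm:A}
In Setup (S), there is a constant $C_G\geq1$ such that:
\begin{enumerate}
\item $1\leq\rho_t\leq C_G$ on $X_t$ whenever $0<|t|<1/2$;
\item the equation $\ddc(\rho\,\om_0^{n-1})=0$ has a smooth solution on
$X_0^\reg$ with $1\leq\rho\leq C_G$.
\end{enumerate}
\end{bigthm}

\begin{bigthm}[Pan; cf.\ Section~\ref{ssec:B}]\label{thm:B}
Let $\om_\RG$ be a bounded Gauduchon metric on a reduced irreducible compact
complex space $X$ of dimension $n$. Then:
\begin{enumerate}
\item every bounded Gauduchon metric conformal to $\om_\RG$ is a constant
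multiple of $\om_\RG$;
\item the extension $T$ of $\om_\RG^{n-1}$ by zero across $X^\sing$ satisfies
$\ddc T=0$ on $X$.
\end{enumerate}
\end{bigthm}

Pan proves Theorem~\ref{thm:A} by two Moser iterations. They require a uniform
Sobolev inequality on the fibres, which comes from \cite{MS73}. They are linked
by a uniform Poincar\'e inequality \cite{Yos97,RZ11,DGG23} and a volume bound.
Later, Pan \cite{Pan25} constructed bounded Gauduchon metrics without assuming
a smoothing, by working on a resolution and deriving the Sobolev inequality
from complex Monge--Amp\`ere estimates. Recently Chen--Zhang \cite{CZ26}
treated $k$-Gauduchon metrics and reorganized the a priori estimate around a
small power of $\rho$. Their argument still uses both inequalities and two
iterations.

\smallskip

Our proof of Theorem~\ref{thm:A} contains no integral estimate. Both
$\log\rho_t$ and $-\log\rho_t$ satisfy
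\[
  \Dt v\geq -C(1+|\dd v|^2)
\]
with $C$ independent of $t$. We show that solutions of this inequality,
normalized by $\max v=0$, cannot tend to $-\infty$ locally uniformly away from
an analytic set of dimension less than $n$ (Proposition~\ref{prop:key}). The
proof is one application of the second derivative test, with a quadratic test
function. Thus neither the maximum nor the minimum of $\rho_t$ can be hidden
near $X_0^\sing$, and Hopf's lemma on $X_0^\reg$ does the rest. The price is
that $C_G$ is obtained by compactness: we do not recover the auxiliary bound of
\cite[Thm.~2.1]{Pan22} in terms of Sobolev and Poincar\'e constants.
Theorem~\ref{thm:B} follows from a single integration by parts.

\smallskip

The devices we use have precedents. Proposition~\ref{prop:key} is an analogue,
for functions, of White's maximum principle for the set where the areas of
minimal varieties blow up \cite{Whi16}. Passing to the limit in maximum points
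is routine for viscosity solutions. The convexity of our test function along
$n$-planes is the starting point for constructing $q$-convex neighbourhoods of
subvarieties \cite{Dem90,Ver10}. Arguing at a regular point of a minimal
analytic set is also familiar, see for instance \cite[\S3]{DS07}.
Lemma~\ref{lem:ibp} adapts the cutoff method for extending currents
\cite{DEE03,DS07}. What appears to be new is that a pointwise argument of this
kind controls Gauduchon factors.

\smallskip

Section~\ref{sec:prelim} fixes notation and recalls the elliptic theory we
need. Section~\ref{sec:smooth} proves the uniform bound.
Section~\ref{sec:singular} completes the proofs of Theorems~\ref{thm:A}
and~\ref{thm:B}. It ends with a complement, not needed for these theorems, in
which the same method recovers the existence theorem of \cite{Pan25}.

\section{Preliminaries}\label{sec:prelim}

We write $\dc=\frac{\mathrm i}{2}(\bar\partial-\partial)$, so that
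$\ddc=\mathrm i\partial\bar\partial$. The unit disk is $\BD$, and
$\BD^\ast=\BD\setminus\{0\}$. A \emph{variety} is a reduced irreducible complex
space. Its regular locus is connected.

\subsection{Hermitian varieties}

Smooth functions, smooth forms and hermitian metrics on a variety are those
which extend as such to the ambient space of local embeddings into $\BC^N$.
Currents are defined by duality, see \cite{Dem85}. On a compact variety, any
two hermitian metrics are comparable, and the regular locus has finite volume
by Lelong's theorem \cite{Lel57}.

\begin{defn}[{\cite[Def.~1.2]{Pan22}}]
A \emph{bounded Gauduchon metric} on an $n$-dimensional variety $X$ is a metric
$\rho^{\frac1{n-1}}\om$ on $X^\reg$, where $\om$ is a hermitian metric on $X$
and $\rho$ is a smooth, positive, bounded solution of
$\ddc(\rho\,\om^{n-1})=0$ on $X^\reg$.
\end{defn}

\subsection{The Gauduchon equation}

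Let $(\CX,\om)$ be a hermitian variety and let $K\subset\CX$ be compact. Let
$Y$ be an $n$-dimensional complex submanifold of $\CX^\reg$ contained in $K$,
not necessarily closed. We give $Y$ the induced metric. For a real function $f$
on $Y$ we set
\[
  \Dt f=\tr_\om\ddc f,\qquad |\dd f|^2=\tr_\om(\dd f\w\dc f),\qquad
  Lf=\frac{n\,\ddc(f\om^{n-1})}{\om^n},
\]
all computed on $Y$. The product rule gives
\[
  Lf=\Dt f+b(f)+cf,\qquad
  b(f)=\frac{2n\,\dd f\w\dc\om^{n-1}}{\om^n},\quad
  c=\frac{n\,\ddc\om^{n-1}}{\om^n}.
\]
The forms $\dc\om^{n-1}$ and $\ddc\om^{n-1}$ on $Y$ are restrictions of ambient
smooth forms, and restriction does not increase norms. Covering $K$ by finitely
many local embeddings, we find a constant $B$, \emph{independent of $Y$}, with
$|b(f)|\leq B|\dd f|$ and $|c|\leq B$. For $\rho=e^v$ we have
\begin{equation}\label{eq:log}
  \frac{L\rho}{\rho}=\Dt v+|\dd v|^2+b(v)+c.
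\end{equation}
Hence every smooth $\rho>0$ on $Y$ satisfies
\begin{equation}\label{eq:ineq}
  \Big|\Dt\log\rho-\frac{L\rho}{\rho}\Big|\leq(2B+1)\big(1+|\dd\log\rho|^2\big).
\end{equation}

\subsection{Limits of solutions}

We use two textbook facts about linear second order elliptic operators with
smooth real coefficients.
\begin{itemize}
\item \emph{Schauder compactness} \cite[Cor.~6.3 and Thm.~6.17]{GT}. Suppose
that $P_j\to P$ are such operators on a domain, with coefficients converging in
$\CC^\infty_\loc$. Then any uniformly bounded sequence of solutions of
$P_ju_j=0$ has a subsequence converging in $\CC^2_\loc$ to a smooth solution of
$Pu=0$.
\item \emph{Hopf's strong maximum principle} \cite[Thm.~3.5]{GT}. On a
connected manifold, a solution $u\geq0$ of $Pu=0$ is either positive or
identically zero. No sign is required of the zeroth order coefficient, since
its positive part may be dropped to give a supersolution.
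\end{itemize}

\begin{lem}\label{lem:limit}
In Setup (S), let $t_j\in\BD^\ast$ converge to $s\in\BD$. Let $u_j$ be
uniformly bounded smooth solutions of $Lu_j=0$ on $X_{t_j}$. After extracting a
subsequence, there is a smooth solution of $Lu=0$ on $X_s^\reg$ such that
\begin{equation}\label{eq:conv}
  u_j(p_j)\to u(p)\quad\text{whenever } p_j\in X_{t_j}
  \text{ and } p_j\to p\in X_s^\reg.
\end{equation}
Every point of $X_s^\reg$ is the limit of such a sequence $(p_j)$.
\end{lem}

\begin{proof}
Since $X_s$ is reduced, $\CX$ is smooth and $\pi$ is a submersion at each point
of $X_s^\reg$. So we may cover $X_s^\reg$ by countably many holomorphic product
charts $(x,t)$ of $\CX$ in which $t=\pi$. This gives the last assertion. In
each chart the coefficients of $L$ depend smoothly on $t$. Schauder compactness
and a diagonal argument give a limit $u$ in every chart. These limits satisfy
\eqref{eq:conv}, so they agree on overlaps.
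\end{proof}

\section{The uniform bound on the smooth fibres}\label{sec:smooth}

The following statement is the only place where we have to work near the
singularities in the proof of Theorem~\ref{thm:A}.

\begin{prop}\label{prop:key}
Let $(\CX,\om)$ be a hermitian variety, $K\subset\CX$ a compact set and $C>0$.
For $j\geq1$, let $Y_j\subset K$ be an $n$-dimensional complex submanifold of
$\CX^\reg$. Let $v_j$ be a smooth function on $Y_j$ such that the sets
$\{v_j\geq-a\}$, $a\in\BR$, are compact, and
\begin{equation}\label{eq:hyp}
  \max_{Y_j}v_j=0,\qquad \Dt v_j\geq-C(1+|\dd v_j|^2).
\end{equation}
Let $Z\subset\CX$ be an analytic subset of dimension less than $n$. Then, along
a subsequence, there are points $p_j\in Y_j$ which converge to a point outside
$Z$ and for which $v_j(p_j)$ is bounded.
\end{prop}

The compactness assumption on $\{v_j\geq-a\}$ is automatic when $Y_j$ is
compact. Before proving the proposition, we deduce Theorem~\ref{thm:A}\,(i).

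\begin{cor}\label{cor:bound}
In Setup (S), we have $C_G:=\sup_{0<|t|<1/2}\max_{X_t}\rho_t<+\infty$.
\end{cor}

\begin{proof}
Otherwise there is a sequence $t_j\to s$, with $0<|t_j|<1/2$, such that
$M_j:=\max\rho_{t_j}\to+\infty$. By Lemma~\ref{lem:limit}, we may assume that
$u_j:=\rho_{t_j}/M_j$ converges in the sense of \eqref{eq:conv} to a solution
$u\geq0$ of $Lu=0$ on $X_s^\reg$.

Take $K=\{|\pi|\leq1/2\}$, $Y_j=X_{t_j}$ and $Z=X_s^\sing$ (which is empty if
$s\neq0$). By \eqref{eq:ineq}, both $\log u_j$ and $-\log\rho_{t_j}$ satisfy
\eqref{eq:hyp}. We apply Proposition~\ref{prop:key} to each in turn, passing to
a subsequence each time.

The first application gives points $p_j\to p\in X_s^\reg$ with $\log u_j(p_j)$
bounded. Hence $u(p)>0$. Since $X_s^\reg$ is connected, Hopf's principle shows
that $u>0$ everywhere on $X_s^\reg$.

The second gives points $p_j'\to p'\in X_s^\reg$ with $\rho_{t_j}(p_j')$
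bounded. But $\rho_{t_j}(p_j')=M_j\,u_j(p'_j)\to+\infty$, because
$u_j(p_j')\to u(p')>0$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $E\subset K$ be the set of all limits of points $p_j\in Y_j$, along any
subsequence, for which $v_j(p_j)$ is bounded. The set $E$ is not empty, since
it contains the cluster points of maximum points of the $v_j$. Suppose, for a
contradiction, that $E\subset Z$.

Replace $Z$ by an analytic subset of least dimension containing $E$. Then
$E\not\subset Z^\sing$, so we can choose $p\in E\cap Z^\reg$. Passing to a
subsequence, we fix points $p_j\to p$ and a constant $a>0$ with
$v_j(p_j)\geq-a$.

Embed a neighbourhood of $p$ in $\CX$ as a closed analytic subset of an open
set of $\BC^N$. Since $Z$ is smooth at $p$, we can choose the ambient
coordinates $z=(z',z'')\in\BC^m\times\BC^{N-m}$, centred at $p$, so that
\[
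  Z=\{z''=0\},\qquad m<n.
\]
After a dilation, we may assume that these coordinates, and a hermitian
extension of $\om$, are defined near the closed unit ball $\BB$. Fix
$\Lambda\geq1$ with $\Lambda^{-1}\ddc|z|^2\leq\om\leq\Lambda\,\ddc|z|^2$ on
$\BB$. For $A>0$, consider
\[
  \varphi=A|z''|^2-(a+1)|z|^2 .
\]
Since $m<n$, every tangent space of $Y_j\cap\BB$ contains an $\om$-unit vector
whose $z'$-component is zero. The form $\ddc|z''|^2$ is semipositive, and it is
at least $\Lambda^{-1}$ on this vector. Therefore $\Dt|z''|^2\geq\Lambda^{-1}$.
Also $\Dt|z|^2\leq n\Lambda$. So on $Y_j\cap\BB$ we have
\begin{equation}\label{eq:phi}
  \Dt\varphi\geq\frac A\Lambda-n\Lambda(a+1),\qquad
  |\dd\varphi|^2\leq\Lambda\big(A|z''|+a+1\big)^2 .
\end{equation}

For large $j$ we have $p_j\in\BB$. As the sets $\{v_j\geq \mathrm{const}\}$ are
compact, $v_j+\varphi$ attains its maximum over $Y_j\cap\BB$ at some point
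$q_j$. We may assume that $q_j\to q\in\BB$. Comparing with $p_j$ gives
\begin{equation}\label{eq:compare}
  v_j(q_j)+\varphi(q_j)\geq-a+o(1).
\end{equation}
Since $\varphi\leq A$ on $\BB$, the sequence $v_j(q_j)$ is bounded. Thus
$q\in E\subset Z$, that is,
\[
  z''(q)=0 .
\]
Since $v_j\leq0$, inequality \eqref{eq:compare} also gives
$-(a+1)|q|^2=\varphi(q)\geq-a$. So $q$ lies in the interior of $\BB$, and for
large $j$ the point $q_j$ is a local maximum of $v_j+\varphi$ on $Y_j$. At
$q_j$ we then have $\dd v_j=-\dd\varphi$ and $\Dt v_j\leq-\Dt\varphi$, and
\eqref{eq:hyp} yields
\[
  \Dt\varphi(q_j)\leq C\big(1+|\dd\varphi|^2(q_j)\big).
\]
We insert \eqref{eq:phi} and let $j\to\infty$. As $z''(q_j)\to0$, the constant
$A$ disappears from the right-hand side:
\[
  \frac A\Lambda-n\Lambda(a+1)\leq C\big(1+\Lambda(a+1)^2\big).
\]
The constants $a$, $\Lambda$, $C$ were fixed before $A$, so this is false for
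large $A$. \qed

\section{Gauduchon metrics on singular spaces}\label{sec:singular}

\subsection{The central fibre}\label{ssec:central}

Choose any sequence $t_j\to0$ with $0<|t_j|<1/2$. By Corollary~\ref{cor:bound},
Lemma~\ref{lem:limit} applies to the functions $\rho_{t_j}$. It gives a smooth
solution of $L\rho=0$ on $X_0^\reg$, and $1\leq\rho\leq C_G$ by
\eqref{eq:conv}. This completes the proof of Theorem~\ref{thm:A}. \qed

\subsection{Proof of Theorem~\ref{thm:B}}\label{ssec:B}

From now on, $(X,\om)$ is a compact hermitian variety of dimension $n$. The
operators $\Dt$ and $L$ are those of $Y=X^\reg$, and integrals are taken over
$X^\reg$ against $\om^n$. The next lemma is standard
\cite[Lem.~5]{Dem90}; we recall its proof.

\begin{lem}\label{lem:psi}
There is a smooth function $\psi\leq-3$ on $X^\reg$ which tends to $-\infty$ at
$X^\sing$ and satisfies $\Dt\psi\geq-1$.
\end{lem}

\begin{proof}
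Cover $X$ by finitely many open sets $V_\alpha\Subset W_\alpha$ such that the
ideal sheaf of $X^\sing$ is generated near $\overline{W_\alpha}$ by a tuple of
holomorphic functions $f_\alpha$. The functions $\psi_\alpha=\log|f_\alpha|^2$
are plurisubharmonic, and $|\psi_\alpha-\psi_\beta|\leq M$ on overlaps for some
constant $M$. Let $\tau_\alpha$ be smooth, compactly supported in $W_\alpha$
and equal to $M+3$ on $V_\alpha$. Let $\psi(x)$ be the regularized maximum
\cite[Lem.~I.5.18]{Dem12}, of width $1$, of the numbers
$(\psi_\alpha+\tau_\alpha)(x)$ with $x\in W_\alpha$. Near $\partial W_\alpha$
the term of index $\alpha$ does not contribute. So $\psi$ is smooth on
$X^\reg$, tends to $-\infty$ at $X^\sing$, and $\ddc\psi$ is bounded below by a
multiple of $\om$. It remains to rescale $\psi$ and subtract a constant.
\end{proof}

\begin{lem}\label{lem:ibp}
Let $\rho\geq0$ be a bounded smooth function on $X^\reg$ with $L\rho\leq0$.
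Then $L\rho=0$, and $\int\rho\,\Dt f=0$ for every smooth real function $f$ on
$X$.
\end{lem}

\begin{proof}
Adding a constant, we may assume $f\geq2$. Fix a smooth convex function $\chi$
on $\BR$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,+\infty)$. For
$\vep>0$, the function $g_\vep=\chi(f+\vep\psi)$ has compact support in
$X^\reg$. Stokes' formula and the convexity of $\chi$ give
\[
  \int g_\vep\,L\rho=\int\rho\,\Dt g_\vep
  \geq\int\rho\,\chi'(f+\vep\psi)\,(\Dt f-\vep).
\]
Let $\vep$ decrease to $0$. We use monotone convergence on the left. On the
right we use dominated convergence, since the integrand is bounded and the
volume is finite. We obtain
\[
  0\geq\int\chi(f)\,L\rho\geq\int\rho\,\Dt f .
\]
Taking $f=2$ shows that $L\rho=0$. Moreover $\int\rho\,\Dt f\leq0$ for every
$f$, and changing $f$ into $-f$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
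Write $\om_\RG^{n-1}=\rho\,\om^{n-1}$, with $\rho$ positive and bounded and
$L\rho=0$.

(i) Hermitian metrics on $X$ are comparable. So a second bounded Gauduchon
metric conformal to $\om_\RG$ has the form $\sigma^{\frac1{n-1}}\om$, with
$\sigma$ positive and bounded and $L\sigma=0$. We use the classical fact that
the geometric mean of two solutions is a supersolution. Precisely,
\eqref{eq:log} gives
\[
  L\sqrt{\rho\sigma}=-\tfrac14\sqrt{\rho\sigma}\;|\dd\log(\sigma/\rho)|^2\leq0 .
\]
By Lemma~\ref{lem:ibp} this expression vanishes. Since $X^\reg$ is connected,
$\sigma/\rho$ is constant.

(ii) For $f$ smooth on $X$, Lemma~\ref{lem:ibp} gives
$\langle\ddc T,f\rangle=\frac1n\int\rho\,\Dt f=0$.
\end{proof}

\subsection{Complement: varieties without a smoothing}

The same tools give a short proof of the existence part of
\cite[Thm.~A]{Pan25}. In place of the smooth fibres we use an exhaustion of
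$X^\reg$, as is usual when constructing positive solutions on open manifolds.

\begin{thm}[Pan]
On every compact hermitian variety $(X,\om)$, the equation $L\rho=0$ has a
smooth solution on $X^\reg$ with $0<\inf\rho\leq\sup\rho<+\infty$.
\end{thm}

\begin{proof}
By Gauduchon's theorem we may assume $X^\sing\neq\emptyset$. We shall apply
Proposition~\ref{prop:key} with $\CX=K=X$ and $Z=X^\sing$.

\smallskip
\noindent\emph{Existence of a bounded solution.}
Exhaust $X^\reg$ by connected domains $Y_1\Subset Y_2\Subset\cdots$ with smooth
boundary. By the Krein--Rutman theorem, $L$ has a principal Dirichlet
eigenfunction on $Y_j$ (see e.g.\ \cite{BNV94}). That is, there are
$\lambda_j\in\BR$ and $u_j\in\CC^\infty(\overline{Y_j})$ with
\[
  Lu_j=-\lambda_ju_j,\qquad u_j>0\text{ in }Y_j,\qquad
  u_j=0\text{ on }\partial Y_j,\qquad \max u_j=1 .
\]
The outer normal derivative of $u_j$ is nonpositive, so Stokes' formula gives
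\[
  -\lambda_j\int_{Y_j}u_j\,\om^n=n\int_{\partial Y_j}\dc u_j\w\om^{n-1}\leq0 .
\]
Thus $\lambda_j\geq0$. For $j\geq2$, evaluating \eqref{eq:log} at a maximum
point of $\log u_1-\log u_j$ in $Y_1$ shows that $\lambda_j\leq\lambda_1$.
After extraction, $\lambda_j\to\lambda\geq0$, and $u_j$ converges in
$\CC^2_\loc(X^\reg)$ to a smooth function $0\leq\rho\leq1$ with
$L\rho=-\lambda\rho$. By \eqref{eq:ineq}, Proposition~\ref{prop:key} applies to
$\log u_j$, so $\rho\not\equiv0$. Then $\rho>0$ by Hopf's principle, and
$L\rho=0$ by Lemma~\ref{lem:ibp}.

\smallskip
\noindent\emph{The lower bound.}
The function $h=\log(-\psi)\geq1$ tends to $+\infty$ at $X^\sing$ and satisfies
$\Dt h\leq1-|\dd h|^2$. Hence
\[
  Lh\leq1-|\dd h|^2+B|\dd h|+Bh\leq C_1h,\qquad C_1=1+B+B^2/4 .
\]
Put $\sigma_j=\rho+h/j$ and $m_j=\min\sigma_j>0$. Then
$L\sigma_j\leq C_1\sigma_j$. By \eqref{eq:ineq}, Proposition~\ref{prop:key}
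applies to the functions $\log(m_j/\sigma_j)$ on $X^\reg$. Along a subsequence,
it gives points $p_j\to p\in X^\reg$ with $\sigma_j(p_j)/m_j$ bounded. Since
$\sigma_j(p_j)\to\rho(p)>0$, the $m_j$ stay above some $\delta>0$ along this
subsequence. Therefore $\rho=\lim\sigma_j\geq\delta$.
\end{proof}

\begin{thebibliography}{DGG23}

\bibitem[BNV94]{BNV94} H.~Berestycki, L.~Nirenberg and S.~R.~S.~Varadhan,
\emph{The principal eigenvalue and maximum principle for second-order elliptic
operators in general domains}, Comm. Pure Appl. Math. \textbf{47} (1994),
47--92.

\bibitem[CZ26]{CZ26} Y.~Chen and X.~Zhang, \emph{Generalized Gauduchon metrics
on compact complex spaces}, arXiv:2610.13005 (2026).

\bibitem[Cle83]{Cle83} C.~H.~Clemens, \emph{Double solids}, Adv. Math.
\textbf{47} (1983), 107--230.

\bibitem[DEE03]{DEE03} K.~Dabbek, F.~Elkhadhra and H.~El Mir, \emph{Extension
of plurisubharmonic currents}, Math. Z. \textbf{245} (2003), 455--481.

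\bibitem[Dem85]{Dem85} J.-P.~Demailly, \emph{Mesures de Monge--Amp\`ere et
caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines},
M\'em. Soc. Math. France \textbf{19} (1985).

\bibitem[Dem90]{Dem90} J.-P.~Demailly, \emph{Cohomology of $q$-convex spaces in
top degrees}, Math. Z. \textbf{204} (1990), 283--295.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Complex analytic and differential
geometry}, online book, 2012.

\bibitem[DGG23]{DGG23} E.~Di Nezza, V.~Guedj and H.~Guenancia, \emph{Families
of singular K\"ahler--Einstein metrics}, J. Eur. Math. Soc. \textbf{25} (2023),
2697--2762.

\bibitem[DS07]{DS07} T.-C.~Dinh and N.~Sibony, \emph{Pull-back of currents by
holomorphic maps}, Manuscripta Math. \textbf{123} (2007), 357--371.

\bibitem[Fri86]{Fri86} R.~Friedman, \emph{Simultaneous resolution of threefold
double points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem[Gau77]{Gau77} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e
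nulle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{285} (1977), A387--A390.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, Classics in Mathematics, Springer,
2001.

\bibitem[Lel57]{Lel57} P.~Lelong, \emph{Int\'egration sur un ensemble
analytique complexe}, Bull. Soc. Math. France \textbf{85} (1957), 239--262.

\bibitem[LY87]{LY87} J.~Li and S.-T.~Yau, \emph{Hermitian-Yang-Mills connection
on non-K\"ahler manifolds}, in Mathematical aspects of string theory, World
Scientific, 1987, 560--573.

\bibitem[MS73]{MS73} J.~H.~Michael and L.~M.~Simon, \emph{Sobolev and
mean-value inequalities on generalized submanifolds of $\BR^n$}, Comm. Pure
Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[Pan22]{Pan22} C.-M.~Pan, \emph{Singular Gauduchon metrics}, Compos.
Math. \textbf{158} (2022), 1314--1328; arXiv:2106.06259.

\bibitem[Pan25]{Pan25} C.-M.~Pan, \emph{Gauduchon metrics and Hermite--Einstein
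metrics on non-K\"ahler varieties}, arXiv:2503.02759 (2025).

\bibitem[RZ11]{RZ11} W.-D.~Ruan and Y.~Zhang, \emph{Convergence of Calabi--Yau
manifolds}, Adv. Math. \textbf{228} (2011), 1543--1589.

\bibitem[STW17]{STW17} G.~Sz\'ekelyhidi, V.~Tosatti and B.~Weinkove,
\emph{Gauduchon metrics with prescribed volume form}, Acta Math. \textbf{219}
(2017), 181--211.

\bibitem[TW10]{TW10} V.~Tosatti and B.~Weinkove, \emph{The complex
Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc.
\textbf{23} (2010), 1187--1195.

\bibitem[Ver10]{Ver10} M.~Verbitsky, \emph{Plurisubharmonic functions in
calibrated geometry and $q$-convexity}, Math. Z. \textbf{264} (2010), 939--957.

\bibitem[Whi16]{Whi16} B.~White, \emph{Controlling area blow-up in minimal or
bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016),
501--535.

\bibitem[Yos97]{Yos97} K.-I.~Yoshikawa, \emph{Degeneration of algebraic
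manifolds and the spectrum of Laplacian}, Nagoya Math. J. \textbf{146} (1997),
83--129.

\end{thebibliography}

\end{document}
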